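\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\di}{\operatorname{div}}

\title{Patches and the Coulomb threshold\\ for first order Mean Field Games with density constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first order variational Mean Field Games with an attractive kernel $K$ and an upper bound on the density. Cesaroni and Cirant asked whether the minimal brake orbits and heteroclinic connections of such games have compact support, and whether they are patches, that is, multiples of characteristic functions of moving sets. We prove that the support is always bounded, uniformly in time and in the period. For kernels with decreasing Fourier transform, we show that the patch property has a sharp threshold. If $|\xi|^2\widehat K(\xi)$ is unbounded at infinity, then every local minimizer of the action is a patch at almost every time, in any dimension and however weak the attraction. Otherwise there is a smooth double-well potential for which all minimal orbits of long period, and all minimal heteroclinics, fail to be patches on an interval of times. For the Riesz kernels $|x|^{\alpha-d}$ the patch property thus holds exactly when $\alpha<2$. In this range we also obtain least action incompressible flows with free boundary between arbitrary bounded shapes.

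\medskip
\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49N80, 49Q22, 49J30, 35Q89, 35Q35.}
\end{abstract}

\tableofcontents

\section{Introduction}

Mean Field Games (MFG), introduced in \cite{LL}, model equilibria in populations of many small rational agents. If the agents move deterministically, pay a quadratic cost for their speed, and live in an environment of finite capacity $\rho>0$, equilibria are formally described by
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu+\frac12|\nabla u|^2=f(x,m)+p,\\
\partial_tm-\di(m\nabla u)=0,\\
0\le m\le\rho,\qquad p\ge0,\qquad p(\rho-m)=0,
\end{cases}
\end{equation}
see \cite{CMS}. This paper is about the aggregative cost $f(x,m)=W(x)-2K*m(x)$, for which agents have a spatial preference $W$ and are attracted by each other. The game is variational. Let $\cP^\rho$ be the set of probability densities $m\le\rho$ on $\R^d$ with finite second moment, and set
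\[
\cI(m)=\iint K(|x-y|)m(x)m(y)\,dxdy,\qquad \cI_*=\max_{\cP^\rho}\cI,\qquad
\cW(m)=\int Wm\,dx+\cI_*-\cI(m).
\]
Then \eqref{mfg} is the optimality system of the action
\begin{equation}\label{action}
J_I(m,w)=\int_I\left(\int_{\R^d}\frac{|w|^2}{2m}\,dx+\cW(m(t))\right)dt .
\end{equation}
Here $I$ is a time interval, and $(m,w)$ belongs to the set $\cK^\rho(I)$ of couples such that $t\mapsto m(t)\in\cP^\rho$ is continuous for the Wasserstein distance $d_2$, $w=mv$ with $\int m|v|^2dx\in L^1_{loc}(I)$, and $\partial_tm+\di w=0$.

We call $m\in\cP^\rho$ a \emph{patch} if $m=\rho\chi_E$ for a measurable set $E$. The functional $\cW$ is strictly concave, and its minimizers are patches; see \cite{CC1}, and \cite{BCT,FL} for related static problems. For a double-well potential $W$, Cesaroni and Cirant \cite{CC1} constructed periodic equilibria (brake orbits) oscillating between the static patches, and heteroclinic connections joining them. They asked in \cite[Section 1.1]{CC1} whether these solutions keep the two features of the static ones: is the support compact, and is $m(t)$ a patch during the motion? The closest published result is their own \cite{CC2}, and is one-dimensional. Through a particle approximation, and assuming that the attraction $|K'|$ is everywhere larger than the external force, they find a minimal brake orbit which is a rigidly moving interval. For the gradient flow of Newtonian attraction or chemotaxis with a density constraint, patches are known to be preserved \cite{CKY,KMW}, but that is an initial value problem.

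The difficulty is that the kinetic term in \eqref{action} is convex and favours intermediate densities. Without interaction it wins: Wasserstein geodesics between patches are hardly ever patches when $d\geq2$ \cite{LPS}. A simple count shows when the interaction can reverse this. A density oscillation of wavelength $R$, created and then removed in a time $\tau$, costs $R^2/\tau^2$ and gains $\widehat K(1/R)$, per unit of time and volume. So fine oscillations should be profitable if $|\xi|^2\widehat K(\xi)$ is unbounded, that is, if $K$ is more singular than the Coulomb kernel. However, the oscillation has to travel with the crowd for a time $\tau\gg R$, and the velocity field of a minimizer is only known to be square integrable. We will show that the count nevertheless gives the exact answer.

\smallskip
We use the following assumptions. The first three are those of \cite[Section 5]{CC1}. Throughout the paper,
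\begin{equation}\label{K}\tag{{\bf K}}
\begin{gathered}
K\ge0\text{ is nonincreasing},\quad K(0^+)>K(r)\ \ \forall r>0,\quad K(+\infty)=0,\\
K(|\cdot|)\text{ is locally integrable and positive definite on }\R^d,
\end{gathered}
\end{equation}
\begin{equation}\label{W}\tag{{\bf W}}
W\in C(\R^d),\qquad 0\le W(x)\le C_W(1+|x|^2).
\end{equation}
Let $\gamma(x)=(-x_1,x_2,\dots,x_d)$, and define $r_\rho$ by $\rho|B_{r_\rho}|=1$. The double-well assumption is
\begin{equation}\label{DW}\tag{{\bf DW}}
\begin{gathered}
W(x)\ge C_W^{-1}|x|^2-C_W,\qquad W\circ\gamma=W,\\
\{W=0\}\text{ consists of two disjoint closed balls of radius at least $r_\rho$, exchanged by }\gamma.
\end{gathered}
\end{equation}
For the results on patches we ask that the Fourier transform of $K$ be radially decreasing, in the following form: there is a nonincreasing $k:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{F}\tag{{\bf F}}
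\cI(g)=\int_{\R^d}k(|\xi|)\,|\hat g(\xi)|^2d\xi\qquad\forall g\in L^1\cap L^\infty(\R^d).
\end{equation}
This is true for mixtures of Gaussians, such as the Riesz and Bessel kernels.

\begin{definition}\label{def}
A couple $(m,w)\in\cK^\rho([a,b])$ is a {\bf local minimizer} if, for some $\eps_0>0$, it minimizes $J_{[a,b]}$ among the $(n,j)\in\cK^\rho([a,b])$ with $n(a)=m(a)$, $n(b)=m(b)$ and $\sup_td_2(n(t),m(t))\le\eps_0$.

Assume \eqref{DW}. Let $I_T=[-T/4,T/4]$ for $T>0$, and $I_\infty=\R$. A {\bf minimal orbit} of period $T\in(0,\infty]$ is a minimizer of $J_{I_T}$ among the couples in $\cK^\rho(I_T)$ such that $m(-t)=\gamma_\#m(t)$ for all $t$.
\end{definition}

For $T<\infty$, minimal orbits extended by reflection at $\pm T/4$ are the minimizing brake orbits of \cite[Theorem 1.1]{CC1}. For $T=\infty$ they are the minimizing heteroclinic connections of \cite[Theorem 1.2]{CC1}. A minimal orbit is a local minimizer on each compact interval contained in $I_T\cap[0,\infty)$, since a competitor on such an interval can be reflected to negative times.

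Our main result, proved in Section \ref{secsat}, uses neither symmetry nor wells, and the data $m(a),m(b)$ are arbitrary.

\begin{theorem}\label{sat}
Assume \eqref{K}, \eqref{W}, \eqref{F} and
\begin{equation}\label{S}\tag{{\bf SING}}
\limsup_{s\to\infty}s^2k(s)=+\infty .
\end{equation}
Let $(m,w)$ be a local minimizer on $[a,b]$. Suppose either that $\Delta W\le C$ in distributions, or that $\Delta W$ is a Radon measure and all the $m(t)$ are supported in a fixed ball. Then $m(t)$ is a patch for every $t$ in a $G_\delta$ subset of $[a,b]$ of full measure.
\end{theorem}

In particular, in a game with a given initial distribution and a terminal cost, an optimal crowd starts to separate into full and empty regions immediately, even if it is initially smooth and dilute. A continuous solution of \eqref{mfg} is never a local minimizer, however short the time interval.

The second result, proved in Section \ref{secsupp}, settles the question on the support with no assumption beyond those of \cite{CC1}.

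\begin{theorem}\label{supp}
Assume \eqref{K}, \eqref{W}, \eqref{DW}. There exists $R^*=R^*(d,\rho,K,C_W)$ such that every minimal orbit, of any period $T\in(0,\infty]$, is supported in $\overline B_{R^*}$ at all times.
\end{theorem}

The third result, proved in Section \ref{secsharp}, shows that \eqref{S} is necessary.

\begin{theorem}\label{sharp}
Assume \eqref{K}, \eqref{F}, and that \eqref{S} fails. For every $\rho>0$ there exist $T_0<\infty$ and $W\in C^\infty(\R^d)$, with bounded Hessian and satisfying \eqref{W} and \eqref{DW}, with the following property. For every minimal orbit of period $T\in[T_0,\infty]$ there is $t_0>0$ such that $m(t)$ is not a patch for any $0<|t|<t_0$.
\end{theorem}

So, under \eqref{F}, minimal orbits are patches at almost every time for all smooth double wells if and only if \eqref{S} holds. Two points are left open when \eqref{S} holds. We do not know whether the null set of exceptional times can contain interior points of the interval. Moreover, the sets we obtain are bounded and measurable, and we do not prove that they are closed or have regular boundary.

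\smallskip
The proof of Theorem \ref{sat} extracts the missing regularity from minimality. Mollifying a minimizer at scale $R$ lowers the kinetic energy by the local variance of the velocity, and raises the potential energy by $o(k(1/R))$ along suitable scales. Hence the variance is $o(k(1/R))$. This is just enough for most balls of radius $R$ to be carried almost rigidly by the mollified flow, during a time $\tau\gg R/\sqrt{k(1/R)}$. Wherever the density is intermediate, we place in these balls oscillations with independent random signs, and we gain a multiple of $k(1/R)$.

Some ingredients have well known antecedents. Oscillating perturbations are used to prove bang-bang properties in bilinear control \cite{MNP}. The variance is the trace of the commutator in \cite{CET}, and transporting oscillations by a mollified flow is a standard step of convex integration \cite{BDIS}. Theorem \ref{supp} relies on partial balayage \cite{GS}. Theorem \ref{sharp} relies on a flow interchange argument, in the spirit of \cite{LS,BM}.

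\subsection{A model problem}

The model kernels of \cite{CC1} are the Riesz kernels
\begin{equation}\label{riesz}
K(r)=c\,r^{\alpha-d},\qquad 0<\alpha<d,\quad c>0 .
\end{equation}
For them the results take the following form (see Section \ref{secmodel}).

\begin{theorem}\label{model}
Let $K$ be as in \eqref{riesz}.
\begin{itemize}
\item[a)] Let $\alpha<2$, and let $W$ satisfy \eqref{W} and \eqref{DW}. Suppose that $\Delta W$ is a Radon measure, or that $W\in C^\beta_{loc}$ for some $\beta\in(\alpha,2)$. Then every minimal orbit satisfies $m(t)=\rho\chi_{E_t}$, with $E_t\subset\overline B_{R^*}$, for a.e. $t$.
\item[b)] Let $\alpha\ge2$. There is a smooth $W$ satisfying \eqref{W} and \eqref{DW} for which this is false for all minimal orbits of sufficiently large or infinite period.
\end{itemize}
\end{theorem}

For $\beta>1$, $C^\beta$ stands for $C^{1,\beta-1}$. Note that a) covers all Riesz kernels on the line and in the plane, whereas the Coulomb kernel in $\R^3$ falls under b).

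There is also a consequence in fluid mechanics. Liu, Pego and Slep\v cev \cite{LPS} studied the least action principle for an incompressible fluid with free boundary, with prescribed initial and final shapes. They proved that for $d\ge2$ the infimum is almost never attained, because minimizing sequences break into microdroplets. An arbitrarily weak Riesz interaction with $\alpha<2$ restores existence, with no surface tension, if the shape constraint is imposed at almost every time.

\begin{corollary}\label{shapes}
Let $K$ be as in \eqref{riesz} with $\alpha<2$, and let $E_0,E_1$ be bounded measurable sets of unit volume. The action
\[
\int_0^1\left(\frac12\int_{E_t}|v|^2dx-\cI(\chi_{E_t})\right)dt
\]
has a minimizer among the flows $(m,mv)\in\cK^1([0,1])$ from $\chi_{E_0}$ to $\chi_{E_1}$ such that $m(t)=\chi_{E_t}$ for a.e. $t$. Every minimizer stays in a bounded set and is a weak solution of the incompressible Euler--Riesz equations: for every $\phi\in C_c^\infty((0,1)\times\R^d;\R^d)$ with $\di\phi=0$,
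\begin{equation}\label{euler}
\int_0^1\left(\int_{E_t}v\cdot\big(\partial_t\phi+(v\cdot\nabla)\phi\big)dx
+c(d-\alpha)\iint_{E_t\times E_t}\frac{(x-y)\cdot(\phi(t,x)-\phi(t,y))}{|x-y|^{d-\alpha+2}}\,dxdy\right)dt=0 .
\end{equation}
\end{corollary}

\subsection*{Notation}
$B(x,r)$ is the open ball with centre $x$ and radius $r$, and $B_r=B(0,r)$. We write $|E|$ for the Lebesgue measure of a set, and $|\mu|$ for the mass of a nonnegative measure. Measures are identified with their densities. We set $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$, and $P_s=e^{s\Delta}$ is the heat semigroup. The space of probability measures with finite second moment is $\cP_2$.

\section{Flows in the Wasserstein space}\label{secprel}

We recall three facts from \cite[Theorems 8.3.1, 8.2.1 and Proposition 8.1.8]{AGS}.
\begin{itemize}
\item[(P1)] If $(m,w)\in\cK^\rho(I)$, the metric derivative of $m$ satisfies $|m'|^2\le\int|w|^2/m$ a.e. Conversely, every locally absolutely continuous curve in $\cP^\rho$ with $|m'|\in L^2_{loc}$ has a momentum $w$ for which equality holds. We write $J_I(m)$ for the action with this $w$.
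\item[(P2)] If $(m,mv)\in\cK^\rho(I)$, there is a probability measure $Q$ on $C(I;\R^d)$, concentrated on integral curves $\omega$ of $v$, under which $\omega(t)$ has law $m(t)$ for all $t$. (For $I=\R$, glue the measures obtained on consecutive intervals.)
\item[(P3)] If moreover $v\in L^1(t_0,t_1;W^{1,\infty}_{loc})$, then for $m(t_0)$-a.e. $y$ the integral curve $X(t,y)$ with $X(t_0,y)=y$ exists on $[t_0,t_1]$, and $m(t)=X(t,\cdot)_\#m(t_0)$.
\end{itemize}
We also use the following results of \cite[Section 5]{CC1}.
\begin{itemize}
\item[(P4)] $\cI$ is narrowly continuous on $\cP^\rho$. Among the functions $0\le g\le\rho$ of given mass, it is maximized by $\rho\chi_B$ with $B$ a ball.
\item[(P5)] Under \eqref{DW}, the zero set $\cM$ of $\cW$ consists of the densities $\rho\chi_B$, with $B$ a ball of radius $r_\rho$ contained in $\{W=0\}$. If $\cW(m_h)\to0$, then $d_2(m_h,\cM)\to0$.
\end{itemize}

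The next lemma restores the density constraint after a modification of a flow, without increasing the kinetic energy. The map $\Pi$ is partial balayage. The sign in Step 2 of the proof is the one which gives contraction in crowd motion models, see \cite[Lemma 2.1]{DM}.

\begin{lemma}\label{bal}
There exist a map $\Pi:\cP_2\to\cP^\rho$, commuting with $\gamma_\#$, and $C_0=C_0(d,\rho)$ such that:
\begin{itemize}
\item[(i)] $d_2(\Pi\mu,\Pi\nu)\le d_2(\mu,\nu)$ for all $\mu,\nu\in\cP_2$;
\item[(ii)] if $\mu=\mu_0+\mu_1$ with $0\le\mu_0\le\rho$ and $\mu_1\ge0$, then $\Pi\mu=\mu_0+\nu_1$ with $\nu_1\ge0$, $|\nu_1|=|\mu_1|$ and
\[
\int|x|^2d\nu_1\le\int|x|^2d\mu_1+C_0|\mu_1| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let first $\mu$ be a bounded density with compact support. By the theory of the obstacle problem (see \cite{GS}), there is a unique compactly supported $U\ge0$, belonging to $W^{2,p}$ for all $p<\infty$, such that $\mu+\Delta U\le\rho$, with equality a.e. in $\{U>0\}$. Set $\Pi\mu=\mu+\Delta U$. Since $\Delta U=0$ a.e. in $\{U=0\}$, we have $\Pi\mu\ge\min(\mu,\rho)$. Also, $\Pi\mu\in\cP^\rho$ and $|\{U>0\}|\le1/\rho$. By uniqueness, $\Pi$ commutes with $\gamma_\#$.

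{\it Step 1: proof of (ii).} We have $\nu_1=\Pi\mu-\mu_0\ge0$ and $\Delta U=\nu_1-\mu_1$. Thus $|\nu_1|=|\mu_1|$ and $\|\Delta U\|_1\le2|\mu_1|$. Choose $s$ with $\rho^{-1}(4\pi s)^{-d/2}=1/2$. Then
\[
\int U\le\|U-P_sU\|_1+\int_{\{U>0\}}P_sU\le s\|\Delta U\|_1+\frac12\int U .
\]
Therefore $\int|x|^2d(\nu_1-\mu_1)=2d\int U\le8ds|\mu_1|$.

{\it Step 2: proof of (i).} Let $\Pi\nu=\nu+\Delta U'$, and let $B$ be a ball containing the supports of $\mu,\nu,U,U'$. Let $(\varphi,\psi)$ be Kantorovich potentials between $\Pi\mu$ and $\Pi\nu$, for the cost $|x-y|^2/2$ on $B\times B$. They can be chosen so that $\Phi=|x|^2/2-\varphi$ and $|y|^2/2-\psi$ are finite convex functions on $\R^d$, whose gradients are the optimal maps. By \cite[Theorem 4.4]{McC}, the Alexandrov Hessian of $\Phi$ satisfies
\[
\det D^2\Phi=\frac{\Pi\mu}{(\Pi\nu)\circ\nabla\Phi}\ge1\qquad\text{a.e. in }\{U>0\}.
\]
Its trace is then at least $d$, by the arithmetic-geometric mean inequality. The singular part of the measure $\Delta\Phi$ is nonnegative, so $\int\varphi\Delta U=\int U\,d(\Delta\varphi)\le0$. In the same way $\int\psi\Delta U'\le0$. Hence
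\[
\tfrac12d_2^2(\Pi\mu,\Pi\nu)=\int\varphi(\mu+\Delta U)+\int\psi(\nu+\Delta U')\le\int\varphi\mu+\int\psi\nu\le\tfrac12d_2^2(\mu,\nu).
\]

{\it Step 3: general measures.} Since $\cP^\rho$ is closed in $\cP_2$, the map $\Pi$ extends by density, and (i) persists. For (ii), approximate $\mu_0$ by $\mu_0\chi_{B_h}$. Approximate $\mu_1$, narrowly and with its second moment, by bounded compactly supported densities of mass $1-|\mu_0\chi_{B_h}|$. The corresponding measures $\nu_1^h$ converge narrowly to $\Pi\mu-\mu_0$, and the second moment is lower semicontinuous.
\end{proof}

\section{Saturation of the density constraint}\label{secsat}

In this section $(m,w)$, with $w=mv$, is a local minimizer as in Theorem \ref{sat}. We fix $a<a'<b'<b$. Constants may depend on all these data, but not on the scale $R\in(0,1)$.

We mollify with the probability density $\eta(x)=c_d\exp(-\sqrt{1+|x|^2})$, and we set $\eta_R=R^{-d}\eta(\cdot/R)$. The reason for this choice is that
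\begin{equation}\label{eta}
|\nabla\eta_R|\le\eta_R/R,\qquad\text{hence}\qquad\eta_R(x)\le e^{|x-x'|/R}\eta_R(x').
\end{equation}
For $t\in[a',b']$ define $n=\eta_R*m$, $\bar v=(\eta_R*w)/n$, and the local variance $\sigma^2$ of the velocity by
\begin{equation}\label{sigma}
n(t,x)\sigma^2(t,x)=\int\eta_R(x-y)\,|v(t,y)-\bar v(t,x)|^2m(t,y)\,dy .
\end{equation}
Note that $\partial_tn+\di(n\bar v)=0$ and $\int n\sigma^2dx=\int m|v|^2dx-\int n|\bar v|^2dx$.

We first estimate the cost of mollification.

\begin{lemma}\label{moll}
The couple $(n,n\bar v)$ extends to $(n,j)\in\cK^\rho([a,b])$, with the same endpoints as $m$ and $\sup_td_2(n(t),m(t))\le CR$, such that
\begin{equation}\label{cost}
J_{[a,b]}(n,j)\le J_{[a,b]}(m,w)-\frac12\int_{a'}^{b'}\!\!\int n\sigma^2\,dxdt+\ell(R),
\end{equation}
where
\[
\ell(R)=CR^2+C\int_a^b\!\!\int k(|\xi|)\min(1,R^2|\xi|^2)\,|\hat m(t,\xi)|^2\,d\xi dt .
\]
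Moreover, there is a sequence of scales $R\to0$ along which $\kappa:=k(1/R)$ satisfies
\begin{equation}\label{scales}
R^2/\kappa\to0,\qquad\ell(R)/\kappa\to0 .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: kinetic energy.} Let $\theta:[a,b]\to[0,1]$ be Lipschitz, vanishing at $a$ and $b$, and equal to $1$ on $[a',b']$. Set
\[
n(t,x)=\int m(t,x-R\theta(t)z)\,\eta(z)dz,\qquad j(t,x)=\int\big(w+R\theta'(t)z\,m\big)(t,x-R\theta(t)z)\,\eta(z)dz .
\]
This is an average of translates of $(m,w)$. So it is admissible, and $d_2(n(t),m(t))\le CR$. Since $|w|^2/m$ is jointly convex and $\eta$ is even,
\[
\int\frac{|j|^2}{n}dx\le\iint|v+R\theta'z|^2m\,\eta(z)\,dxdz\le\int m|v|^2dx+CR^2 .
\]
On $[a',b']$ we use instead the identity $\int|j|^2/n=\int m|v|^2-\int n\sigma^2$.

{\it Step 2: potential energy.} Let $M_sW(x)$ be the mean of $W$ on $\partial B(x,s)$. Then $M_sW-W=\Gamma_s*\Delta W$, where $\Gamma_s\ge0$ is supported in $\overline B_s$ and has integral $s^2/(2d)$. Since $m\le\rho$, either assumption on $\Delta W$ gives
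\begin{equation}\label{Wmean}
\int(M_sW-W)\,m(t)\,dx\le Cs^2
\end{equation}
for $s\le1$. For $s\ge1$, \eqref{Wmean} follows from \eqref{W}. As $\eta$ is radial, $\int W(n-m)dx\le CR^2$. Finally, $0\le1-\hat\eta(\xi)^2\le C\min(1,|\xi|^2)$, so \eqref{F} gives
\[
\cI(m(t))-\cI(n(t))\le C\int k(|\xi|)\min(1,R^2|\xi|^2)|\hat m(t,\xi)|^2d\xi .
\]
This proves \eqref{cost}.

{\it Step 3: choice of the scales.} For $h\in\mathbb N$ pick $s_h\in[1,h]$ such that $s^2k(s)\le2s_h^2k(s_h)$ for all $s\in[1,h]$. By \eqref{S}, $s_h^2k(s_h)\to\infty$, and so $s_h\to\infty$. Take $R=1/s_h$. Then $R^2/\kappa\to0$. The frequencies $|\xi|\le1$ contribute at most $CR^2$ to $\ell(R)$, since $|\hat m|\le1$ and $k(|\cdot|)$ is locally integrable by \eqref{F}. For $|\xi|\ge1$ we have
\[
\kappa^{-1}k(|\xi|)\min(1,R^2|\xi|^2)\le2 .
\]
This follows from the choice of $s_h$ if $|\xi|\le1/R$, and from the monotonicity of $k$ otherwise. For each fixed $\xi$ the left-hand side tends to zero. Since $\hat m\in L^2((a,b)\times\R^d)$, dominated convergence gives $\ell(R)/\kappa\to0$.
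\end{proof}

Next we show that the variance controls the deformation produced by the mollified flow. By \eqref{eta}, and since $\rho-n=\eta_R*(\rho-m)$, at each time in $[a',b']$
\begin{equation}\label{harn}
n(x)\le e^{|x-x'|/R}n(x'),\qquad\rho-n(x)\le e^{|x-x'|/R}(\rho-n(x')).
\end{equation}
In \eqref{sigma}, $\bar v(t,x)$ is the constant vector that minimizes the integral. So $n\sigma^2$ satisfies the same inequality as $n$. Moreover,
\[
\nabla\bar v(x)=\frac1{n(x)}\int(v(y)-\bar v(x))\otimes\nabla\eta_R(x-y)\,m(y)\,dy .
\]
By \eqref{eta}, \eqref{harn} and the Cauchy--Schwarz inequality we conclude that, for a.e. $t$,
\begin{equation}\label{grad}
\sigma(x)\le e^{|x-x'|/R}\sigma(x'),\qquad|\nabla\bar v|\le\sigma/R,\qquad|\di\bar v|\le\sigma/R .
\end{equation}

\begin{lemma}\label{tubes}
Let $0<\delta<\rho/2$ and $[t_0,t_0+\tau]\subset[a',b']$. There are $N\ge0$ integral curves $X_1,\dots,X_N$ of $\bar v$, defined on $[t_0,t_0+\tau]$, such that:
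\begin{itemize}
\item[(i)] at each time the balls $B(X_i(t),R)$ are disjoint, and $\delta/6\le n(t)\le\rho-\delta/6$ on them;
\item[(ii)] $\displaystyle\int_{t_0}^{t_0+\tau}\sup_{B(X_i(t),R)}|\bar v(t,\cdot)-\dot X_i(t)|^2dt\le R^2/\tau$ for every $i$;
\item[(iii)] $\displaystyle|\{\delta\le n(t_0)\le\rho-\delta\}|\le C\left(NR^d+\frac{\tau}{R^2}\int_{t_0}^{t_0+\tau}\!\!\int n\sigma^2\,dxdt\right)$, with $C=C(d,\rho,\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $n$ is continuous and positive, and $\eta_R*w\in L^2(a',b';W^{2,\infty})$. Hence (P3) applies to $(n,n\bar v)$. Let $X(t,y)$ be the flow of $\bar v$ starting at time $t_0$. Along it, $\frac d{dt}\log n(t,X)=-\di\bar v(t,X)$. Fix $0<\eps<1/(3e^3)$ with $(\rho-\delta)e^\eps\le\rho-\delta/2$. Call a point $y$ of $A=\{\delta\le n(t_0)\le\rho-\delta\}$ \emph{good} if $X(\cdot,y)$ is defined on the whole interval and
\[
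\int_{t_0}^{t_0+\tau}\sigma^2(t,X(t,y))\,dt\le\frac{\eps^2R^2}{\tau}.
\]
For a good point, $\int\sigma(t,X(t,y))dt\le\eps R$. By \eqref{grad}, $n(t,X(t,y))$ then stays in $[\delta/2,\rho-\delta/2]$. By \eqref{harn}, the bounds in (i) hold on $B(X(t,y),R)$. On the same ball, \eqref{grad} gives $|\bar v-\dot X|\le e\,\sigma(t,X)$, and (ii) follows.

Let $y,y'$ be good, with $|y-y'|\ge3R$. We claim that their trajectories stay at distance larger than $2R$. If not, there is a time interval on which the distance goes from $3R$ to $2R$ without exceeding $3R$. On this interval its derivative is bounded by $3e^3\sigma(t,X(t,y))$, by \eqref{grad}. This gives $R\le3e^3\eps R$, a contradiction.

Take a maximal family $y_1,\dots,y_N$ of good points at mutual distance at least $3R$, and set $X_i=X(\cdot,y_i)$. The family is finite, because the balls $B(y_i,R)$ are disjoint and each has $n(t_0)$-mass at least $\delta|B_R|/6$. Properties (i) and (ii) hold. The good points are covered by the balls $B(y_i,3R)$. The set $A'$ of the other points of $A$ satisfies
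\[
\delta|A'|\frac{\eps^2R^2}\tau\le\int n(t_0,y)\int_{t_0}^{t_0+\tau}\sigma^2(t,X(t,y))\,dtdy=\int_{t_0}^{t_0+\tau}\!\!\int n\sigma^2\,dxdt .
\]
This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
Fix $0<\delta<\rho/2$. Choose $\Psi\in C_c^\infty(B_1;\R^d)$ such that $G=\di\Psi$ is not identically zero and $|G|\le\delta/12$. Choose also a nonzero $\zeta\in C_c^\infty((0,1);[0,1])$. Let $R$ run through the scales of Lemma \ref{moll}, and set
\[
\tau=\Lambda R/\sqrt\kappa ,
\]
where $\Lambda$ will be fixed below, independently of $R$. By \eqref{scales}, $\tau\to0$.

{\it Step 1: the competitors.} Fix $s\in[0,\tau)$, and let $t_h=a'+s+h\tau$. Apply Lemma \ref{tubes} on each interval $[t_h,t_h+\tau]$ contained in $[a',b']$. Let $X_1,\dots,X_N$ now denote all the curves obtained in this way. If $X_i$ is defined on $[t_h,t_h+\tau]$, set
\[
g_i=\zeta\Big(\frac{t-t_h}\tau\Big)G\Big(\frac{x-X_i(t)}R\Big),\qquad
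q_i=g_i\dot X_i-\frac R\tau\,\zeta'\Big(\frac{t-t_h}\tau\Big)\Psi\Big(\frac{x-X_i(t)}R\Big),
\]
extended by zero to other times. Then $\partial_tg_i+\di q_i=0$ and $\int g_i\,dx=0$. The couples $(g_i,q_i)$ have disjoint supports in space-time. Let $\omega_i=\pm1$ be independent symmetric random signs, and define
\[
(n^\omega,j^\omega)=(n,j)+\sum_{i=1}^N\omega_i(g_i,q_i).
\]
By Lemma \ref{tubes}(i), $\delta/12\le n^\omega\le\rho$ on the support of each $(g_i,q_i)$. So $(n^\omega,j^\omega)\in\cK^\rho([a,b])$, and it has the same endpoints as $m$. The density $n^\omega(t)$ is obtained from $n(t)$ by moving mass inside balls of radius $R$. Hence $d_2(n^\omega(t),m(t))\le CR$, and for small $R$
\begin{equation}\label{min}
J_{[a,b]}(m,w)\le\mathbb E\,J_{[a,b]}(n^\omega,j^\omega).
\end{equation}

{\it Step 2: kinetic cost.} Let $p_i=q_i-g_i\bar v$. On the support of $(g_i,q_i)$ we have $j^\omega=n^\omega\bar v+\omega_ip_i$, and therefore
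\[
\frac{|j^\omega|^2}{2n^\omega}=\frac12(n+\omega_ig_i)|\bar v|^2+\omega_i\,\bar v\cdot p_i+\frac{|p_i|^2}{2n^\omega},\qquad
\mathbb E\,\frac{|j^\omega|^2}{2n^\omega}\le\frac12n|\bar v|^2+\frac6\delta|p_i|^2 .
\]
We have $|p_i|\le C|\dot X_i-\bar v|+CR/\tau$. By Lemma \ref{tubes}(ii),
\[
\frac6\delta\iint|p_i|^2dxdt\le C_2\frac{R^{d+2}}\tau=\frac{C_2}{\Lambda^2}\,R^d\tau\kappa ,
\]
where $C_2$ does not depend on $R$ or $\Lambda$.

{\it Step 3: gain in the interaction.} The term $\int Wn^\omega$ is affine in the signs, and $\cI$ is quadratic. So
\[
\mathbb E\,\cW(n^\omega(t))=\cW(n(t))-\sum_i\cI(g_i(t)).
\]
By \eqref{F} and the monotonicity of $k$,
\[
\int\cI(g_i(t))\,dt=\tau\|\zeta\|_2^2\,R^{d}\int k(|\xi|/R)\,|\hat G(\xi)|^2d\xi\ge c_2R^d\tau\kappa,\qquad
c_2=\|\zeta\|_2^2\int_{B_1}|\hat G|^2d\xi .
\]
Here $c_2>0$, because $\hat G$ is analytic and not identically zero. We now fix $\Lambda^2=2C_2/c_2$. Steps 2 and 3, together with \eqref{cost} and \eqref{min}, give
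\begin{equation}\label{key}
\frac{c_2}2\,NR^d\tau\kappa+\frac12\int_{a'}^{b'}\!\!\int n\sigma^2\,dxdt\le\ell(R).
\end{equation}

{\it Step 4: conclusion.} Multiply the inequality in Lemma \ref{tubes}(iii) by $\tau$ and sum over the intervals. Since $\tau^2/R^2=\Lambda^2/\kappa$, \eqref{key} yields
\[
\sum_h\tau\,|\{\delta\le n(t_h)\le\rho-\delta\}|\le C\,\frac{\ell(R)}\kappa ,
\]
with $C$ independent of $R$ and $s$. Averaging over $s\in[0,\tau)$, we obtain
\begin{equation}\label{final}
\int_{a'}^{b'-\tau}|\{x:\ \delta\le\eta_R*m(t,x)\le\rho-\delta\}|\,dt\le C\,\frac{\ell(R)}\kappa\longrightarrow0 .
\end{equation}
Along a subsequence, $\eta_R*m\to m$ a.e. By Fatou's lemma, the set $\{\delta<m<\rho-\delta\}$ is negligible in $(a',b')\times\R^d$. As $\delta,a',b'$ are arbitrary, $m(t)$ is a patch for a.e. $t$.

Finally, $t\mapsto\int m(t)^2dx$ is lower semicontinuous and bounded by $\rho$, with equality exactly when $m(t)$ is a patch. So the set of such times is a $G_\delta$.
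\end{proof}

\section{Bounded support of brake orbits and heteroclinic connections}\label{secsupp}

We show that an agent who travels far away can be rerouted at a profit. The new path may cross the saturated region. Lemma \ref{bal} makes room for it, at a price proportional to the rerouted mass.

Let $V_*=\sup_{m\in\cP^\rho}\|K*m\|_\infty$, which is finite by \eqref{K}. Set $C_1=C_W(1+C_0)+2V_*$. Suppose that $m=\mu_0+\beta\in\cP^\rho$ with $\mu_0,\beta\ge0$, and that $\mu_1\ge0$ has finite second moment and $|\mu_1|=|\beta|$. Then
\begin{equation}\label{price}
\cW(\Pi(\mu_0+\mu_1))-\cW(m)\le C_1\int(1+|x|^2)\,d\mu_1-\int W\,d\beta .
\end{equation}
Indeed, write $\Pi(\mu_0+\mu_1)=\mu_0+\nu_1$. Since $K\ge0$, we have $\cI(\mu_0+\nu_1)\ge\cI(\mu_0)\ge\cI(m)-2V_*|\beta|$. The term $\int Wd\nu_1$ is estimated by \eqref{W} and Lemma \ref{bal}(ii).

\begin{proof}[Proof of Theorem \ref{supp}]
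Let $(m,w)$ be a minimal orbit on $I=I_T$, and let $Q$ be as in (P2). Replace $Q$ by the average of $Q$ and its image under $\omega\mapsto\gamma\omega(-\,\cdot)$. This does not change the marginals $m(t)$ or the total kinetic energy, and makes $Q$ invariant under this map. In particular
\begin{equation}\label{integr}
\iint_I\Big(\tfrac12|\dot\omega|^2+W(\omega)\Big)dt\,dQ\le J_I(m,w)<\infty .
\end{equation}
Choose $R_0$, and then $R^*>R_0$, such that
\begin{equation}\label{radii}
W(x)\ge C_1+\frac{|x|^2}{2C_W}\quad\text{for }|x|\ge R_0,\qquad\quad\frac{(R^*)^2-R_0^2}{2\sqrt{C_W}}>(1+2C_1)R_0^2 .
\end{equation}
By \eqref{DW}, they can be chosen depending only on $C_1$ and $C_W$.

{\it Step 1: rerouting.} For a path $\omega$ let $Z_\omega=\{t\in I:|\omega(t)|\le R_0\}$. Let $O_\omega$ be the union of those connected components of $I\setminus Z_\omega$ on which $\sup|\omega|>R^*$. By continuity, these components form a locally finite family. Put $D(t)=\operatorname{dist}(t,Z_\omega)$, with $D=+\infty$ if $Z_\omega$ is empty, and define
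\[
\tilde\omega(t)=\begin{cases}R_0\,(1-D(t))_+\,\dfrac{\omega(t)}{|\omega(t)|}&t\in O_\omega,\\[2mm] \omega(t)&t\notin O_\omega .\end{cases}
\]
The path $\tilde\omega$ is locally absolutely continuous. The map $\omega\mapsto\tilde\omega$ is Borel and commutes with the symmetry of $Q$. Let $\mu(t)$ be the law of $\tilde\omega(t)$, and set $n(t)=\Pi\mu(t)$. Then $n(-t)=\gamma_\#n(t)$, and $|n'|^2\le\int|\dot{\tilde\omega}|^2dQ$ by Lemma \ref{bal}(i).

{\it Step 2: comparison of the actions.} Let $\beta(t)$ and $\mu_1(t)$ be the images of $Q$, restricted to $\{\omega:t\in O_\omega\}$, under $\omega\mapsto\omega(t)$ and $\omega\mapsto\tilde\omega(t)$. Then $\mu(t)=(m(t)-\beta(t))+\mu_1(t)$. By \eqref{price},
\begin{equation}\label{comp}
J_I(n)-J_I(m,w)\le\iint_{O_\omega}\Big(\tfrac12|\dot{\tilde\omega}|^2-\tfrac12|\dot\omega|^2+C_1(1+|\tilde\omega|^2)-W(\omega)\Big)dt\,dQ .
\end{equation}
All the terms are integrable, by \eqref{integr} and because $W(\omega)\ge C_1$ on $O_\omega$. On $O_\omega$ write $\omega=r\vartheta$ with $r=|\omega|$. Then
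\[
|\dot\omega|^2=\dot r^2+r^2|\dot\vartheta|^2,\qquad|\dot{\tilde\omega}|^2\le R_0^2\chi_{\{D<1\}}+R_0^2|\dot\vartheta|^2 .
\]
By \eqref{radii}, the integrand in \eqref{comp} is at most
\[
\Big(\frac12+C_1\Big)R_0^2\,\chi_{\{D<1\}}-\frac{\dot r^2}2-\frac{r^2}{2C_W}.
\]
If $Z_\omega$ is empty, this is negative. Otherwise, on each component of $O_\omega$, the set $\{D<1\}$ has length at most $2$, and $r$ goes from $R_0$ to a value larger than $R^*$. So on this component
\[
\int\Big(\frac{\dot r^2}2+\frac{r^2}{2C_W}\Big)dt\ge\frac1{\sqrt{C_W}}\int r|\dot r|\,dt\ge\frac{(R^*)^2-R_0^2}{2\sqrt{C_W}} .
\]
By \eqref{radii}, the inner integral in \eqref{comp} is strictly negative whenever $O_\omega\neq\emptyset$. Minimality forces $O_\omega=\emptyset$, that is $\sup|\omega|\le R^*$, for $Q$-a.e. $\omega$.
\end{proof}

\begin{remark}\label{fixed}\upshape
Assume only \eqref{K} and \eqref{W}, and let $(m,w)$ minimize $J_{[0,1]}$ between two endpoints supported in $B_{R_0}$. Then again the support is uniformly bounded. Use the same $\tilde\omega$, without symmetrizing $Q$. By Lemma \ref{bal}(ii), $n$ has the same endpoints as $m$. The integrand in \eqref{comp} is at most $R_0^2/2+C_1(1+R_0^2)-\dot r^2/2$, and $\int\dot r^2dt\ge(R^*-R_0)^2$ on each component. It is enough to take $R^*$ large.
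\end{remark}

\section{Orbits which are not patches}\label{secsharp}

In this section \eqref{F} holds and \eqref{S} fails. Since $|\hat m|\le1$ and $\|m\|_2^2\le\rho$ on $\cP^\rho$,
\[
C_K:=\sup_{m\in\cP^\rho}2\int|\xi|^2k(|\xi|)\,|\hat m(\xi)|^2d\xi<\infty .
\]
We first show that a minimizer cannot be a patch while it crosses a region where $W$ is sufficiently superharmonic. The regularization of a curve by a time dependent heat flow used below appears in \cite{BM}.

\begin{proposition}\label{entropy}
Let $W\in C^2$ have bounded Hessian, and let $(m,w)$ be a local minimizer on $[a,b]$. If
\begin{equation}\label{super}
\int\Delta W\,m(t)\,dx+C_K\le-1\qquad\forall t\in(a,b),
\end{equation}
then $m(t)$ is not a patch for any $t\in(a,b)$.
\end{proposition}

\begin{proof}
Let $H(m)=\int m\log m$. On $\cP^\rho$ we have $H\le\log\rho$, with equality exactly on patches. Moreover $H$ is lower semicontinuous for $d_2$, and bounded below on bounded subsets of $\cP_2$.

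Let $\varphi\in C_c^\infty(a,b)$ be positive on an interval $(a',b')$ and zero elsewhere. Set $s(t)=\eps\varphi(t)^2$ and
\[
n(t)=P_{s(t)}m(t),\qquad j(t)=P_{s(t)}w(t)-s'(t)\nabla n(t).
\]
On $(a',b')$ the Fisher information satisfies $\int|\nabla n|^2/n\le d/(2s)$, so $(s')^2\int|\nabla n|^2/n\le2d\eps(\varphi')^2$. Thus $(n,j)\in\cK^\rho([a,b])$, and $d_2(n(t),m(t))\le C\sqrt\eps$. By the chain rule \cite[Sections 10.1.2 and 10.4]{AGS}, $H(n(t))$ is locally absolutely continuous in $(a',b')$, with derivative $\int j\cdot\nabla n/n$. By Jensen's inequality,
\[
\int\frac{|w|^2}{2m}\ge\int\frac{|j+s'\nabla n|^2}{2n}\ge\int\frac{|j|^2}{2n}+s'\frac d{dt}H(n).
\]
We integrate by parts in time. There are no boundary terms, since $H(n)$ is bounded and $s'$ vanishes at $a'$ and $b'$. We get
\[
\int_a^b\!\!\int\frac{|j|^2}{2n}\le\int_a^b\!\!\int\frac{|w|^2}{2m}+\eps\int_a^b(\varphi^2)''H(n(t))\,dt .
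\]
For the potential energy, \eqref{F} and the inequality $1-e^{-2s|\xi|^2}\le2s|\xi|^2$ give
\[
\cW(P_sm)-\cW(m)\le\int_0^s\!\!\int\Delta W\,P_rm\,dxdr+sC_K .
\]
Now use minimality, divide by $\eps$, and let $\eps\to0$. We have $H(n(t))\to H(m(t))$, by lower semicontinuity and because $H(P_sm)\le H(m)$. By dominated convergence and \eqref{super},
\[
\int_a^b(\varphi^2)''H(m(t))\,dt\ge\int_a^b\varphi^2dt .
\]
Taking for $\varphi^2$ the translates of a sequence of mollifiers, we see that $H(m(t))$ agrees a.e. with a function $\tilde H$ such that $\tilde H-t^2/2$ is convex on $(a,b)$. Since $\tilde H\le\log\rho$ and $\tilde H$ is strictly convex, $\tilde H<\log\rho$ on $(a,b)$. By lower semicontinuity, $H(m(t))\le\tilde H(t)$ for every $t\in(a,b)$.
\end{proof}

To apply Proposition \ref{entropy} we need a potential for which most of the crowd crosses the barrier at the same time. We use the following concentration property.

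\begin{lemma}\label{conc}
There exist $D,\eps_1>0$, depending only on $d,\rho,K$, such that every $m\in\cP^\rho$ with $\cI(m)\ge\cI_*-\eps_1$ gives mass at least $9/10$ to some cube of side $D$ with edges parallel to the axes.
\end{lemma}

\begin{proof}
By (P4), if $0\le g\le\rho$ has mass $\mu$, then $\cI(g)\le\mu h(\mu)$, where
\[
h(\mu)=\rho\int K(|z|)\frac{|B\cap(B+z)|}{|B|}\,dz,\qquad B\text{ a ball with }\rho|B|=\mu .
\]
The function $h$ is strictly increasing, and $h(1)=\cI_*$. Divide $\R^d$ into cubes of side $D$, using a grid with a uniform random shift. Two points $x,y$ fall in different cubes with probability at most $\sqrt d\,|x-y|/D$. If every cube of side $D$ has $m$-mass less than $9/10$, then for all $L>0$
\[
\cI(m)\le h(9/10)+K(L)+\frac{\sqrt d\,L}D\,\cI_* .
\]
Choosing $L$ and then $D$ large, the right-hand side is strictly smaller than $\cI_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
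{\it Step 1: the potential.} Let $D'=2D+4$ and $A=2(C_K+3)$. Take an even $\psi\in C_c^\infty(\R)$ with $\psi\ge0$, $\psi''\le1$, and $\psi''=-1$ on $[-D',D']$. Take an even $\varphi\in C^\infty(\R)$ which is positive on $(-1,1)$, zero elsewhere, and equal to $1$ on $[-1/2,1/2]$. For $\lambda$ large define
\[
V(s)=\lambda^{1/2}\varphi(s/\lambda)^2+A\lambda^{-1/2}\psi(s).
\]
Then $V>0$ exactly on $(-\lambda,\lambda)$, and $V=\lambda^{1/2}+A\lambda^{-1/2}\psi$ on the support of $\psi$. A direct computation gives
\begin{equation}\label{V}
\operatorname{Lip}(V)\le C\lambda^{-1/2},\qquad\operatorname{Lip}(\sqrt V)\le C\lambda^{-3/4},\qquad|(V^2/2)''-A\psi''|\le C/\lambda .
\end{equation}
In this proof $C$ does not depend on $\lambda$, on $T$, or on the parameter $\eps$ below.

Let $B^\pm$ be the closed balls with centre $\pm(\lambda+r_\rho)e_1$ and radius $r_\rho$. Let $W_1\ge0$ be smooth and $\gamma$-invariant, equal to $|x|^2$ outside a compact set, and vanishing exactly on $B^+\cup B^-$. Set
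\[
W(x)=\tfrac12V(x_1)^2+\eps W_1(x),
\]
where $\eps>0$ is so small that $\eps\Delta W_1\le1/2$. Then \eqref{W} and \eqref{DW} hold, and $\cM=\{\rho\chi_{B^+},\rho\chi_{B^-}\}$.

Let $S(x)=\int_0^{x_1}V(s)ds$, which equals $\pm S_\infty$ on $B^\pm$, where $S_\infty=\int_0^\lambda V$. If $m(0)$ is symmetric, then $\int Sm(0)=0$. Completing the square and using the continuity equation, we obtain
\begin{equation}\label{calib}
\begin{gathered}
J_{[0,t]}(m,mv)=\int Sm(t)\,dx+\mathcal E(t),\\
\mathcal E(t)=\int_0^t\Big(\frac12\int|v-V(x_1)e_1|^2m\,dx+\eps\int W_1m\,dx+\cI_*-\cI(m)\Big)dt'.
\end{gathered}
\end{equation}
The three terms $\frac12\int|v-Ve_1|^2m$, $\eps\int W_1m$ and $\cI_*-\cI(m)$ are nonnegative.

{\it Step 2: a rigid competitor.} Let $\bar V(c)$ be the mean of $V(x_1)$ on $B(ce_1,r_\rho)$. Consider the patch $\rho\chi_{B(c(t)e_1,r_\rho)}$, where $c(0)=0$ and $\dot c=\bar V(c)+\lambda^{-2}$, until it reaches $B^+$ at a finite time $T_1$. Afterwards it stays at rest. Extend it by symmetry to $t<0$. If $Y,Y'$ are first coordinates of independent uniform points of the ball, the variance of $V$ on the ball is
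\[
\tfrac12\,\mathbb E\Big[\big(\sqrt{V(Y)}-\sqrt{V(Y')}\big)^2\big(\sqrt{V(Y)}+\sqrt{V(Y')}\big)^2\Big]\le C\lambda^{-3/2}\,\bar V(c),
\]
by \eqref{V}. Hence, for $0<t<T_1$,
\[
\int|v-Ve_1|^2m\,dx\le C\lambda^{-3/2}\bar V(c)+\lambda^{-4}\le C\lambda^{-3/2}\dot c .
\]
The time integral of the right-hand side is at most $C\lambda^{-1/2}$. This motion does not depend on $\eps$, so we can decrease $\eps$ until $\eps\int_0^{T_1}\!\int W_1m\le\lambda^{-1/2}$. By \eqref{calib} and symmetry, every minimal orbit of period $T\ge4T_1$ satisfies
\begin{equation}\label{upper}
J_{I_T\cap[0,\infty)}(m,w)\le S_\infty+C\lambda^{-1/2}.
\end{equation}

{\it Step 3: the crowd moves together.} Let $(m,w)$ be a minimal orbit of period $T\in[T_0,\infty]$. If $T_0$ is large, \eqref{upper} provides $t_*\in I_T$, $t_*\ge1$, at which $\cW(m(t_*))$ is as small as we wish. By (P5), and since $S$ is Lipschitz, we can choose $T_0$ so that $|\int Sm(t_*)|\ge S_\infty-\lambda^{-1/2}$. Replacing $m$ with $\gamma_\#m$ if necessary, we may assume that this integral is positive. Then \eqref{calib} and \eqref{upper} give $\mathcal E(1)\le\mathcal E(t_*)\le C\lambda^{-1/2}$. So, if $\lambda$ is large,
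\[
\int_0^1\!\!\int|v-Ve_1|^2m\,dxdt\le\frac1{10},\qquad\cI(m(t_1))\ge\cI_*-\eps_1\quad\text{for some }t_1\in[0,1].
\]
Let $Q$ be as in (P2). By Lemma \ref{conc} and Chebyshev's inequality, there is a set of paths of $Q$-measure at least $4/5$ such that $\omega(t_1)$ lies in a fixed cube of side $D$ and $\int_0^1|\dot\omega_1-V(\omega_1)|dt\le1$. For $\lambda$ large we have $\operatorname{Lip}(V)\le\log2$. By Gronwall's lemma, any two such paths satisfy
\[
|\omega_1(0)-\omega_1'(0)|\le2(D+2)=D'.
\]
Hence $m(0)$ gives mass at least $4/5$ to a slab $\{x_1\in\Sigma\}$, where $\Sigma$ is an interval of length $D'$. By symmetry the same is true for $-\Sigma$. The two intervals must then meet, so $0\in\Sigma$ and $\Sigma\subset[-D',D']$.

{\it Step 4: conclusion.} It follows that $\int\psi''(x_1)m(0)\,dx\le-4/5+1/5=-3/5$. By \eqref{V}, for $\lambda$ large,
\[
\int\Delta W\,m(0)\,dx+C_K\le-\frac35A+\frac C\lambda+\frac12+C_K\le-2 .
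\]
The function $\Delta W$ is bounded and continuous, so \eqref{super} holds on some interval $(0,t_0)$. Proposition \ref{entropy} and the symmetry of $m$ give the conclusion. The parameters are chosen in the order $\lambda$, $\eps$, $T_0$, and none of them depends on the orbit.
\end{proof}

\section{The model problem}\label{secmodel}

The kernel \eqref{riesz} satisfies \eqref{K} and \eqref{F}, with $k(s)=c'\,s^{-\alpha}$ for some $c'>0$. So \eqref{S} holds if and only if $\alpha<2$.

\begin{proof}[Proof of Theorem \ref{model}]
Item b) is Theorem \ref{sharp}. We prove a). By Theorem \ref{supp}, a minimal orbit is supported in $\overline B_{R^*}$. If $\Delta W$ is a Radon measure, we apply Theorem \ref{sat} on compact subintervals of $I_T\cap[0,\infty)$, and use the symmetry for negative times.

In the proof of Theorem \ref{sat}, the assumption on $\Delta W$ was used only in \eqref{Wmean}. If $W\in C^\beta_{loc}$, then $M_sW-W\le Cs^\beta$ on $\overline B_{R^*}$ for $s\le1$, because linear functions have the mean value property. This adds a term $CR^\beta$ to $\ell(R)$. Since $\kappa=c'R^\alpha$ and $\beta>\alpha$, \eqref{scales} still holds, and the rest of the proof is unchanged.
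\end{proof}

\begin{remark}\upshape
By \cite[Theorem 1.2]{CC1}, a sequence of brake orbits $m^{T_h}$, with $T_h\to\infty$, converges to a minimal heteroclinic $m$, locally uniformly in the Wasserstein distances $d_p$ with $p<2$. By Theorem \ref{supp}, the convergence holds in $d_p$ for every finite $p$. In case a) of Theorem \ref{model} the densities also converge strongly. Indeed, whenever $m(t)=\rho\chi_{E_t}$,
\[
\|m^{T_h}(t)-m(t)\|_1=2\Big(1-\int_{E_t}m^{T_h}(t)\,dx\Big)\to0 .
\]
\end{remark}

\begin{proof}[Proof of Corollary \ref{shapes}]
Take $\rho=1$ and $W=0$, and minimize $J_{[0,1]}$ over all of $\cK^1([0,1])$ with endpoints $\chi_{E_0}$ and $\chi_{E_1}$. This class contains the Wasserstein geodesic, by \cite{McC}. Along a minimizing sequence the kinetic energy is bounded, so the curves are equicontinuous and bounded in $\cP_2$. A subsequence converges narrowly at every time, and the momenta converge weakly in $L^2$. The kinetic energy is lower semicontinuous, and $\int\cI(m)dt$ converges by (P4). So a minimizer exists.

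By Theorem \ref{sat} this minimizer is a patch at a.e. time. Hence the minimum in the statement is attained, and each of its minimizers also minimizes $J_{[0,1]}$ without the shape constraint. It has uniformly bounded support by Remark \ref{fixed}.

Finally, let $\Phi_\eps(t,\cdot)$ be the flow at time $\eps$ of the vector field $\phi(t,\cdot)$. It preserves volume, so $\Phi_\eps(t,\cdot)_\#m(t)$ is admissible, with action
\[
\int_0^1\Big(\frac12\int_{E_t}|\partial_t\Phi_\eps+D\Phi_\eps v|^2dx-\iint_{E_t\times E_t}K(|\Phi_\eps(t,x)-\Phi_\eps(t,y)|)\,dxdy\Big)dt .
\]
The maps $\Phi_\eps$ are uniformly bi-Lipschitz, so the $\eps$-derivative of the last integrand is bounded by $CK(|x-y|)$. Differentiating at $\eps=0$ gives \eqref{euler}.
\end{proof}

\end{document}
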